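\documentclass[10pt,twoside]{amsart}
\usepackage{amsmath,amssymb,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\en}{\mathfrak e}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A supercritical fractional Neumann problem]{Non-existence and existence results for a supercritical fractional Neumann problem with large diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $d(-\Delta)^su+u=u^{q-1}$ under the nonlocal Neumann condition, for supercritical $q$. For every $s\in(0,1)$ and every $q$ above a threshold independent of the domain, we prove that all bounded non-negative solutions are constant when $d$ is large. No symmetry, convexity or energy bound is assumed. For $s\ge0.525$ the threshold is $2/(1-s)$, and it cannot be lowered in dimension three. The property is not monotone in $q$: in a three-dimensional ball it holds just above the Sobolev exponent, fails just below $2/(1-s)$, where there are infinitely many solutions for every $d$, and holds again above $2/(1-s)$.
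\end{abstract}

\maketitle

\section{Introduction}

Let $s\in(0,1)$, $n>2s$, and let $\Omega\subset\R^n$ be a bounded smooth domain. Given $d>0$ and $q>2$, we study the problem
\begin{equation}\label{P}
\begin{cases}
d(-\Delta)^su+u=u^{q-1}&\text{in }\Omega,\\
u\ge0&\text{in }\Omega,\\
\mathcal N_su=0&\text{in }\R^n\setminus\overline\Omega.
\end{cases}
\end{equation}
Here $(-\Delta)^s$ has symbol $|\xi|^{2s}$ and kernel $K(z)=c_{n,s}|z|^{-n-2s}$, and
\[
\mathcal N_su(x):=\int_\Omega(u(x)-u(y))K(x-y)\,dy
\]
is the nonlocal normal derivative of Dipierro, Ros-Oton and Valdinoci \cite{DROV}. By a \emph{solution} we always mean a bounded weak solution. We say that the \emph{Lin--Ni property} holds if there is $d^*$ such that every solution of \eqref{P} with $d>d^*$ is constant.

For the Laplacian this property was proved for subcritical exponents in \cite{NT,LNT}. Lin and Ni \cite{LN} proved it for radial solutions with supercritical exponent and asked whether it holds in general. At the critical exponent the answer depends on the dimension and on the domain, see for instance \cite{AY,Z,DRW}.

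For problem \eqref{P}, set
\[
2^*_m:=\frac{2m}{m-2s}\quad\text{if }m>2s,\qquad 2^*_m:=+\infty\quad\text{if }0\le m\le2s.
\]
Cinti and Colasuonno \cite{CC} obtained the Lin--Ni property in the ball for $q<(2^*_n+2)/2$, and Cinti and Talluri \cite{CT} treated general domains, again with subcritical growth. The related half-space problem with $q\le2^*_n$ is studied in \cite{CTW,DDPV}, and the spectral Neumann operator in \cite{SV}. To our knowledge, no non-existence result for \eqref{P} was available for any $q>2^*_n$. In this range Moser iteration does not start, and the limit equation $(-\Delta)^su=u^{q-1}$ has bounded positive solutions in $\R^n$, so that the usual blow-up argument gives no contradiction.

Our main result is the following. Put $s_0:=\frac12\sqrt{1+\pi^{-2}}=0.5247\ldots$

\begin{theorem}\label{thm:main}
There exists $q_0=q_0(n,s)<\infty$ such that the Lin--Ni property holds for every $q>q_0$ in every bounded smooth domain of $\R^n$. If $s\ge s_0$, one can take $q_0=2^*_2=\frac2{1-s}$ in every dimension.
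\end{theorem}

It follows from an a priori estimate which covers further exponents.

\begin{theorem}\label{thm:Linfty}
Let $m\in\{1,\dots,n\}$ and
\begin{equation}\label{range}
2^*_m<q<\frac{2^*_{m-1}+2}{2}.
\end{equation}
Assume one of the following conditions:
\[
\mathrm{(a)}\ m=n;\qquad\mathrm{(b)}\ s\ge s_0;\qquad\mathrm{(c)}\ q>2^*_{2m/3};\qquad\mathrm{(d)}\ m=1\text{ and }q>q_1,
\]
where $q_1=q_1(n,s)<\infty$ is given by Proposition \ref{prop:large}. Then there exist $d_0$ and $K_\infty$, depending on $\Omega,s,q$, such that $\|u\|_{L^\infty(\Omega)}\le K_\infty$ for every solution of \eqref{P} with $d\ge d_0$. Moreover, the Lin--Ni property holds.
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(i)] By (a), the Lin--Ni property holds for \emph{all} supercritical exponents if $n=1$, or if $n=2$ and $s\ge1/2$.
\item[(ii)] If $n=2$ and $s<1/2$, then (a) gives the range $\frac2{1-s}<q<\frac{2-2s}{1-2s}$.
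\item[(iii)] If $n=3$ and $s>1/2$, or if $n\ge3$ and $s\ge s_0$, we obtain the range $\frac6{3-2s}<q<\frac{2-s}{1-s}$.
\end{itemize}
\end{remark}

Our existence result shows that some supercritical exponents must be excluded.

\begin{theorem}\label{thm:existence}
Let $n-1>2s$ and let $\Omega=B$ be the unit ball. There exists $\varepsilon=\varepsilon(n,s)>0$ such that, for every $q\in(2^*_{n-1}-\varepsilon,2^*_{n-1})$ and every $d>0$, problem \eqref{P} has a sequence of positive solutions $u_k$ with $\|u_k\|_{L^\infty(B)}\to\infty$.
\end{theorem}

Hence the value $2^*_2$ in Theorem \ref{thm:main} is optimal in $\R^3$. Moreover, in the ball of $\R^3$ with $s>1/2$, and in the disc with $s<1/2$, the Lin--Ni property holds just above $2^*_n$, fails for certain larger exponents, and holds again for large $q$. We do not obtain a full classification. For $s<s_0$ we do not know whether \eqref{range} alone is sufficient, and the remaining exponents between the ranges \eqref{range} are left open.

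Let us describe the proofs. We use the notation
\[
p:=q-1,\qquad\alpha:=\frac{2s}{p-1},\qquad\kappa:=\alpha q=\frac{2sq}{q-2},
\]
in which \eqref{range} reads $m-1<\alpha p<\kappa<m$. If the a priori estimate fails, the energy concentrates and produces a divergence-free measure $(I-\kappa M)\nu$ with $\tr M=1$. Where $M\ge0$, the condition $\kappa<m$ forces $\nu$ to have dimension at least $n-m+1$. On the other hand, positive solutions can concentrate only on sets of dimension $n-\alpha p<n-m+1$. Defect measures of this type are familiar from harmonic maps \cite{L}, the dimension estimate is taken from \cite{ADHR}, and the choice of the blow-up scale is in the spirit of \cite{PQS}.

The main difficulty is at the boundary, where the nonlocal Neumann condition allows no reflection of the solution and the quadratic form behind $M$ need not be positive. For $s\ge s_0$ we prove its positivity by writing it as a convolution on hyperbolic space. For $s<s_0$ we only have a lower bound. When $s<1/2$ and $q$ is large, we exclude boundary concentration in a different way, by a Pohozaev inequality with a weight of degree comparable to $q$.

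The solutions of Theorem \ref{thm:existence} concentrate on a circle and oscillate along it. Their profile bifurcates from the bubble of $\R^{n-1}$, following an idea of Dancer \cite{D}. The radius of the circle is fixed by the interaction with the boundary, as for the spherical layers of \cite{AMN}.

Section \ref{S:prelim} contains potential estimates and a stationarity identity, and Section \ref{S:half} the boundary inequality. Theorems \ref{thm:main} and \ref{thm:Linfty} are proved in Section \ref{S:est}, and Theorem \ref{thm:existence} in Section \ref{S:ex}.

\section{Preliminaries}\label{S:prelim}

We write $\delta(x)=\dist(x,\partial\Omega)$ and $\omega=(x-y)/|x-y|$, and we denote by $G_0(x)=c|x|^{2s-n}$ the fundamental solution of $(-\Delta)^s$. For an open set $D$ let $Q_D=\R^{2n}\setminus(D^c)^2$ and
\[
d\en^D_u:=\tfrac12\mathbf 1_{Q_D}(u(x)-u(y))^2K(x-y)\,dx\,dy,\qquad\E_D(u):=\en_u^D(\R^{2n}).
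\]
Weak solutions are defined through the bilinear form associated with $\E_\Omega$, on the space of functions with $u\in L^2(\Omega)$ and $\E_\Omega(u)<\infty$. The Neumann condition says that $u=E_\Omega u$, where $E_Du=u$ in $D$ and
\[
E_Du(x):=\frac1{A_D(x)}\int_Du(y)K(x-y)\,dy,\qquad A_D(x):=\int_DK(x-y)\,dy,\qquad x\notin\overline D.
\]
This extension minimizes $\E_D$ among all extensions of $u|_D$. Setting $\mu=1/d$ and multiplying $u$ by $\mu^{1/(p-1)}$, we rewrite \eqref{P} as
\begin{equation}\label{Pmu}
(-\Delta)^su+\mu u=u^p,\quad u\ge0\quad\text{in }\Omega,\qquad u=E_\Omega u.
\end{equation}

The form $u\mapsto\E_\Omega(E_\Omega u)$ on $H^s(\Omega)$ has the jump kernel
\begin{equation}\label{kernel}
K(x-y)+k_\Omega(x,y),\qquad k_\Omega(x,y):=\int_{\Omega^c}\frac{K(x-z)K(z-y)}{A_\Omega(z)}\,dz,
\end{equation}
which is comparable to $K(x-y)\log\big(e+\frac{|x-y|^2}{\delta(x)\delta(y)}\big)$, see \cite{A,AFR}. By \cite[Theorem 1.2]{CKSV}, its heat kernel satisfies, for $t\le1$ and $r=|x-y|$,
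\[
c\min\{t^{-\frac n{2s}},tr^{-n-2s}\}\le p_t(x,y)\le C\min\{t^{-\frac n{2s}},tr^{-n-2s}\log(e+r^2t^{-\frac1s})\},
\]
and it is therefore bounded for $t\ge1$. Integrating against $e^{-\mu t}$, we find that the Neumann Green function of $(-\Delta)^s+\mu$ satisfies
\begin{equation}\label{green}
c_\mu|x-y|^{2s-n}\le G_\mu(x,y)\le C_\mu|x-y|^{2s-n},\qquad x,y\in\Omega.
\end{equation}
In particular, non-zero solutions are positive, and hence smooth, in $\Omega$.

Until the end of Section \ref{S:est}, $u$ is a non-zero solution of \eqref{Pmu} with $\mu\le1$, and constants do not depend on $u$ or $\mu$. We set
\begin{gather*}
U(x,r):=\|u\|_{L^1(\Omega)}+\int_\Omega(r+|x-y|)^{2s-n}u^p(y)\,dy,\\
a(x,r):=r^\alpha U(x,r),\qquad\Theta(x,r):=r^{\kappa-n}\int_{\Omega\cap B_r(x)}u^q.
\end{gather*}
The function $U$ decreases in $r$, and it changes by a bounded factor when $r$ is doubled or $x$ is moved by at most $r$.

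\begin{lemma}\label{lem:U}
\begin{itemize}
\item[(i)] $u\le CU(\cdot,0)$ in $\R^n$, and $\fint_{B_r(x)}u\le CU(x,r)$ for all $x$ and $r$.
\item[(ii)] $u\ge cU(\cdot,0)$ in $\Omega$, and hence $u\ge cU(x,r)$ in $\Omega\cap B_r(x)$.
\item[(iii)] For $x\in\overline\Omega$ and $r\le1$ we have $a(x,r)\le C$ and $a(x,1)\le C\mu^{1/(p-1)}$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $u=G_1(u^p+(1-\mu)u)$ and $\int_\Omega u^p=\mu\int_\Omega u$, so (ii) follows from \eqref{green}. Iterating $u\le G_1u^p+G_1u$ gives $u\le\sum_{i=1}^NG_1^iu^p+G_1^Nu$. The kernel of $G_1^i$ is at most $C_i|x-y|^{2s-n}$, and that of $G_1^N$ is bounded when $2sN>n$. Thus $u\le CU(\cdot,0)$ in $\Omega$.

Observe that $\fint_{B_r(x)}U(\cdot,0)\le CU(x,r)$. If $x\notin\overline\Omega$ and $\delta(x)\le1$, then $A_\Omega(x)\ge c\delta(x)^{-2s}$, whence
\[
u(x)\le C\sum_{i\ge1}2^{-2si}\fint_{B_{2^i\delta(x)}(x)}u\mathbf 1_\Omega\le CU(x,0).
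\]
At the remaining exterior points $u\le C\|u\|_{L^1(\Omega)}$. This proves (i).

By (ii), $U(x,r)\ge cr^{2s-n}\int_{\Omega\cap B_r(x)}u^p\ge cr^{2s}U(x,r)^p$, which gives $a\le C$. The last bound follows from $\int u^p=\mu\int u$ and H\"older's inequality.
\end{proof}

We fix once and for all an exponent $\gamma\in(q/p,2)$.

\begin{lemma}\label{lem:eps}
There is $C_0>1$, and for each $L\ge1$ there is $\varepsilon_L>0$, with the following property. Let $x\in\overline\Omega$, $r\le1$ and $a(x,r)\le\varepsilon_L$. Suppose that $\Theta(y,t)\le La(y,t)^\gamma$ whenever
\[
y\in\Omega\cap B_r(x),\qquad t\le r/2,\qquad a(y,t)\le C_0a(x,r).
\]
Then $u\le CU(x,r)$ in $\Omega\cap B_r(x)$.
\end{lemma}

\begin{proof}
Fix $y\in\Omega\cap B_r(x)$. Splitting the integral in $U(y,t)$ at distance $r/4$ from $y$, and using H\"older's inequality, we get for $t\le r/2$
\begin{align*}
U(y,t)&\le C_1U(x,r)+C\int_t^{r/2}\tau^{2s-n}\Big(\int_{\Omega\cap B_\tau(y)}u^p\Big)\frac{d\tau}\tau\\
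&\le C_1U(x,r)+C\int_t^{r/2}\tau^{-\alpha}\Theta(y,\tau)^{p/q}\frac{d\tau}\tau,
\end{align*}
with $C_1\ge1$. Let $C_0=2C_1$ and $\eta=\gamma p/q-1>0$. If $U(y,t)\le C_0U(x,r)$, then $a(y,\tau)\le C_0(\tau/r)^\alpha a(x,r)$ for $\tau\ge t$, and the last term is at most $C_La(x,r)^\eta U(x,r)$. For small $\varepsilon_L$ we obtain $U(y,t)\le\frac32C_1U(x,r)$. By continuity this holds down to $t=0$, and Lemma \ref{lem:U}(i) concludes the proof.
\end{proof}

\begin{lemma}\label{lem:stat}
If $X\in C_c^\infty(\R^n;\R^n)$ is tangent to $\partial\Omega$, then
\[
\frac12\iint J_X\,d\en^\Omega_u=\int_\Omega\Big(\frac{u^q}q-\frac\mu2u^2\Big)\dv X,
\]
where $J_X:=\dv X(x)+\dv X(y)-(n+2s)\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}$.
\end{lemma}

\begin{proof}
The flow $\Phi_t$ of $X$ preserves $\Omega$. Let $u_t=u\circ\Phi_t^{-1}$ and let $\mathcal J$ be the energy functional of \eqref{Pmu}. By a change of variables, $\mathcal J(u_t)$ is differentiable, and its derivative at $0$ is the difference of the two sides of the identity. Put $h=u_t-u$, so that $\|h\|_{H^{-1}(\Omega)}\le C|t|$. Since $u$ is a bounded solution and $H^s(\Omega)$ embeds compactly in $L^2(\Omega)$, we have, with constants depending on $u$ and $X$,
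\[
\mathcal J(u_t)-\mathcal J(u)\ge\tfrac12\E_\Omega(h)-C\|h\|_{L^2(\Omega)}^2\ge-C\|h\|^2_{H^{-1}(\Omega)}\ge-Ct^2.
\]
Hence the derivative vanishes.
\end{proof}

Finally, we record \cite[Theorem 1.3]{ADHR} in the case of the divergence operator.

\begin{proposition}\label{prop:dim}
Let $T\nu$ be a divergence-free matrix-valued measure on an open subset of $\R^n$, where $\nu\ge0$ and $\operatorname{rank}T\ge\ell\ge1$ holds $\nu$-a.e. Then $\nu$ vanishes on $\mathcal H^\ell$-null Borel sets.
\end{proposition}

\section{An inequality in the half-space}\label{S:half}

For a unit vector $e$ we define
\[
\M^D_e(w):=\frac1{2s}\iint\big((n+2s)(\omega\cdot e)^2-1\big)\,d\en^D_w.
\]
For a subspace $S$, let $\M_S^D$ be the sum of the $\M^D_e$ over an orthonormal basis of $S$. Then $\M_{\R^n}^D=\E_D$, and in the whole space
\begin{equation}\label{Mint}
\M^{\R^n}_e(w)=\int(\xi\cdot e)^2|\xi|^{2s-2}|\hat w|^2\,d\xi\ge0.
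\end{equation}

\begin{proposition}\label{prop:half}
Let $n\ge2$, $H=\{x_n>0\}$, and let $S$ be a subspace of $\partial H$. If $w|_H\in H^s(H)$ and $w=E_Hw$, then
\[
\M_S^H(w)\ge0\quad\text{for }s\ge s_0,\qquad\M^H_S(w)\ge-\tfrac12\E_H(w)\quad\text{for }s<s_0.
\]
\end{proposition}

\begin{proof}
Since $|\M^H_S(w)|\le C\E_H(w)\le C\|w\|^2_{H^s(H)}$, we may assume $w|_H\in C_c^\infty(\overline H)$. For a kernel $k$ depending on $x_n$, $y_n$ and $\rho=|x'-y'|$, set $\tilde k(\rho)=\frac1{2s}\int_\rho^\infty k(t)\,t\,dt$. Then
\[
\tilde K(z)=\frac{c_{n,s}}{2s(n+2s-2)}|z|^{2-n-2s}
\]
is the kernel of $(-\Delta)^{s-1}$, and $2s\,\partial_e^2\tilde K=((n+2s)(\omega\cdot e)^2-1)K$. For $e\in\partial H$, integration by parts at fixed $x_n\ne y_n$ gives
\begin{equation}\label{Mtilde}
\M^H_e(w)=\iint_{Q_H}\tilde K(x-y)\,\partial_ew(x)\,\partial_ew(y)\,dx\,dy.
\end{equation}

\emph{The case $s\ge s_0$.} Let $g=\partial_ew|_H$, so that $\partial_ew=E_Hg$. By \eqref{Mtilde}, $\M_e^H(w)=\iint_{H\times H}L(x,y)g(x)g(y)$, where
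\[
L(x,y)=\tilde K(x-y)+\int_{H^c}\frac{\tilde K(x-z)K(z-y)+K(x-z)\tilde K(z-y)}{A_H(z)}\,dz.
\]
For radial functions on $\R^{n-1}$ one has $\widetilde{f_1*f_2}=\tilde f_1*f_2+f_1*\tilde f_2$, since both sides vanish at infinity and have gradient $-\frac{x'}{2s}f_1*f_2$. As $A_H(z)=c|z_n|^{-2s}$, it follows that $L=\tilde K+\tilde k_H$, with $k_H$ as in \eqref{kernel}. Now
\[
(x_ny_n)^{\frac{n+2s}2}k_H(x,y)=c\int_{H^c}\Big(\frac{x_n|z_n|}{|x-z|^2}\cdot\frac{y_n|z_n|}{|y-z|^2}\Big)^{\frac{n+2s}2}\frac{dz}{|z_n|^n}
\]
is invariant under the M\"obius maps preserving $H$. It is thus a function of $|x-y|^2/(x_ny_n)$, that is, of the hyperbolic distance. The same is true with $K$ in place of $k_H$. By a change of variable in the definition of $\tilde k$, also $\ell:=(x_ny_n)^{\frac{n+2s}2-1}L$ is a function of the hyperbolic distance.

Therefore $\M_e^H(w)$ is the quadratic form of the convolution with $\ell\ge0$ on $L^2(H,x_n^{-n}dx)$, evaluated at $x_n^{n/2+1-s}g$. By the Plancherel theorem on hyperbolic space \cite[Chapter III]{H}, this form is non-negative provided that the spherical transform
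\[
\Lambda(t)=\int_H\ell(e_n,y)\,y_n^{\frac{n-1}2+it}\frac{dy}{y_n^n}=\int_HL(e_n,y)\,y_n^{s-\frac32+it}\,dy,\qquad t\in\R,
\]
converges absolutely and is non-negative. Integration in the tangential variables turns $\tilde K(x-y)$ and $K(z-y)/A_H(z)$ into
\[
\frac{\sin\pi s}\pi\,\Gamma(2s-1)|x_n-y_n|^{1-2s}\qquad\text{and}\qquad\frac{2s|z_n|^{2s}}{(|z_n|+y_n)^{1+2s}}.
\]
We are left with Beta integrals, which converge absolutely because $s>1/2$. Writing $\Gamma_t=\frac1\pi|\Gamma(s-\frac12+it)|^2$, the first term of $L$ contributes $\Gamma_t\cosh\pi t$, the second one $2s\sin(\pi s)\,\Gamma_t\,\mathrm B(s-\frac12+it,s+\frac32-it)$, and the third one the complex conjugate of the second. With $b=s^2-\frac14$,
\[
\frac{\Lambda(t)}{\Gamma_t}=\cosh\pi t+2\sin(\pi s)\frac{|\Gamma(s+\frac12+it)|^2}{\Gamma(2s)}\cdot\frac{b-t^2}{(s-\frac12)^2+t^2}.
\]
This is positive for $t^2\le b$. By log-convexity, $|\Gamma(s+\frac12+it)|^2\le\Gamma(s+\frac12)^2\le\Gamma(2s)$. Hence, for $t^2>b$,
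\[
\frac{\Lambda(t)}{\Gamma_t}\ge1+\frac{\pi^2t^2}2-2\Big(1-\frac b{t^2}\Big)\ge2\pi\sqrt b-1\ge0,
\]
the last inequality being equivalent to $s\ge s_0$.

\emph{The case $s<s_0$.} Taking the Fourier transform in $x'$ and using \eqref{Mtilde}, we write $\E_H(w)=\int\mathcal Q_\xi\,d\xi$ and $\M^H_S(w)=\int|\xi_S|^2\mathcal T_\xi\,d\xi$, where $\xi_S$ is the projection of $\xi$ on $S$. It suffices to prove $|\xi|^2\mathcal T_\xi\ge-\frac12\mathcal Q_\xi$, and by scaling we may take $|\xi|=1$. For $t>0$ put $\phi(t)=\hat w(\xi,t)$ and $v(t)=\hat w(\xi,-t)$.

The tangential Fourier transform of $K$ at a frequency of modulus $\tau$ is
\[
k_\tau(t)=\frac{\sin\pi s}\pi\int_\tau^\infty e^{-|t|\sigma}(\sigma^2-\tau^2)^s\,d\sigma\ge0,\qquad\text{and}\qquad\int_\R(k_0-k_1)=1.
\]
Estimating the mixed terms of $\mathcal Q_\xi$ by Young's inequality, we get
\[
\mathcal Q_\xi\ge\|\phi\|_2^2+\|\sqrt Dv\|_2^2,\qquad D(t):=\int_t^\infty(k_0-k_1).
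\]
By Jensen's inequality,
\[
D(t)\ge\frac{\sin\pi s}\pi\int_0^1e^{-t\sigma}\sigma^{2s-1}d\sigma\ge\frac{\sin\pi s}{2\pi s}\,e^{-\frac{2s}{2s+1}t}.
\]
The function $\psi(t)=\mathbf 1_{t>0}\,t^{-s}e^{-t}/\Gamma(1-s)$ satisfies $|\int\psi e^{-i\eta t}dt|^2=(1+\eta^2)^{s-1}$, which is the symbol of $\tilde K$. So $h=\psi*\phi$ is supported in $[0,\infty)$, satisfies $\|h\|_2\le\|\phi\|_2$, and
\[
\mathcal T_\xi=\|h\|_2^2+2\operatorname{Re}\int_0^\infty\!\!\int_0^\infty\psi(t+x)h(x)\overline{v(t)}\,dx\,dt\ge\|h\|_2^2-2\Xi\|h\|_2\|\sqrt Dv\|_2,
\]
where
\begin{align*}
\Xi^2:=\int_0^\infty\!\!\int_0^\infty\frac{\psi(t+x)^2}{D(t)}\,dx\,dt&\le\frac{2\pi s}{\sin(\pi s)\Gamma(1-s)^2}\int_0^\infty r^{1-2s}e^{-\frac{2s+2}{2s+1}r}dr\\
&=\frac{\Gamma(1+s)\Gamma(\frac32-s)}{\sqrt\pi}\Big(1+\frac s{1+s}\Big)^{2-2s}.
\end{align*}
The product of Gamma functions is log-convex and is less than $0.91$ at $s=0$ and at $s=0.53$. The last factor is at most $\exp\frac{2s(1-s)}{1+s}\le e^{6-4\sqrt2}<1.41$. Thus $\Xi^2<3/4$, and
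\[
\mathcal T_\xi+\tfrac12\mathcal Q_\xi\ge\tfrac32\|h\|_2^2-2\Xi\|h\|_2\|\sqrt Dv\|_2+\tfrac12\|\sqrt Dv\|_2^2\ge0.\qedhere
\]
\end{proof}

\begin{remark}
Some restriction on $s$ is needed for positivity. As $s\downarrow1/2$ with $t\neq0$ fixed, $\Lambda(t)/\Gamma_t$ tends to $\cosh\pi t-2|\Gamma(1+it)|^2$, which is negative for small $t$.
\end{remark}

\section{$L^\infty$-a priori estimates and non-existence for supercritical exponents}\label{S:est}

In view of Lemma \ref{lem:eps}, our goal is the inequality
\begin{equation}\label{key}
\Theta(x,r)\le Ca(x,r)^\gamma.
\end{equation}
We consider it on the families $\F=\overline\Omega\times(0,1]$ and $\F^\circ=\{(x,r)\in\F:20r\le\delta(x)\}$.

\subsection{The blow-up argument}

\begin{proposition}\label{prop:key}
If \eqref{range} holds, then \eqref{key} holds on $\F^\circ$. If in addition one of the conditions \textup{(a), (b), (c)} is satisfied, then \eqref{key} holds on $\F$.
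\end{proposition}

\begin{proof}
We prove both statements together. By a covering argument it is enough to treat small radii. Let $\F_k$ consist of the pairs of the relevant family with $r\le1/k$. Suppose, by contradiction, that for each $k$ there is a solution $u_k$ with $\Theta>ka^\gamma$ at some pair of $\F_k$.

\smallskip
\emph{Step 1: choice of the scale.} Fix $0<\beta<\min\{\alpha,\alpha p-m+1\}$ and $N>\max\{2,\kappa/\beta\}$. Call a pair of $\F_k$ \emph{active} if $\Theta\ge a^\gamma$. Since $u_k$ is bounded and $\gamma<q$, the radii of active pairs are bounded away from zero. So there is an active pair $(x_k,r_k)$ which maximizes $\Theta/a^N$ among active pairs. Denote the corresponding values by $\Theta_k$, $a_k$ and $\Psi_k=\Theta_k/a_k^N$. As $a\le C$, we have $\Psi_k\ge ck$, and
\begin{equation}\label{dominant}
\Theta_k/a_k^2\ge\max\{a_k^{\gamma-2},ck\,a_k^{N-2}\}\to\infty.
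\end{equation}
Every pair of $\F_k$ satisfies $\Theta\le\max\{a^\gamma,\Psi_ka^N\}$. Covering $\Omega\cap B_{10r_k}(x_k)$ by balls of radius $r_k/2$, we deduce that $\Theta(x_k,10r_k)\le C\Theta_k$.

Let $\Omega_k=(\Omega-x_k)/r_k$, $v_k(x)=r_k^\alpha u_k(x_k+r_kx)$ and $w_k=v_k/\sqrt{\Theta_k}$. Then $v_k$ solves \eqref{Pmu} in $\Omega_k$, with a coefficient $\mu_k\to0$. We pass to subsequences without further mention. If $B_{10}\subset\Omega_k$, which is always the case for $\F^\circ$, we put $H=\R^n$ and $\Phi_k=\mathrm{id}$. Otherwise, after a rotation, $\Omega_k$ converges to $H=\{x_n>-h\}$ with $h\ge0$, and there are diffeomorphisms $\Phi_k\to\mathrm{id}$ in $C^\infty_{\rm loc}$ which map $H$ to $\Omega_k$ within $B_{20}$. As measures on $B_{10}$,
\[
\Theta_k^{-1}v_k^q\mathbf 1_{\Omega_k}\rightharpoonup\nu,\qquad a_k^{-1}v_k^p\mathbf 1_{\Omega_k}\rightharpoonup\sigma,
\]
where $\nu$ and $\sigma$ are finite and $\nu(\overline B_1)\ge1$.

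We claim that
\begin{equation}\label{lot}
\tau_k:=\int_{\R^n}\frac{w_k\,dx}{(1+|x|)^{n+2s}}\to0\qquad\text{and}\qquad\|w_k\|_{L^2(B_9)}\to0.
\end{equation}
The first limit follows from \eqref{dominant}, since $\fint_{B_R}v_k\le Ca_k$ for $R\ge1$. Next, let $P_k=G_0*(v_k^p\mathbf 1_{\Omega_k\cap B_{10}})$. By Lemma \ref{lem:U}, $v_k\le C(a_k+P_k)$ in $B_9$ and $P_k\le Cv_k$ in $\Omega_k$. The Sobolev inequality gives
\[
\|P_k\|^2_{L^{2^*_n}(\R^n)}\le C\int_{\Omega_k\cap B_{10}}P_kv_k^p\le C\Theta_k.
\]
So $w_k$ is bounded in $L^{2^*_n}(B_9)$, and the second limit follows by interpolation.

\smallskip
\emph{Step 2: the limit stress.} Let $\phi\in C_c^\infty(B_8)$. We test the equation with $\phi^2w_k$ and use the identity
\[
(w(x)-w(y))(\phi^2w(x)-\phi^2w(y))=(\phi w(x)-\phi w(y))^2-w(x)w(y)(\phi(x)-\phi(y))^2.
\]
By \eqref{lot}, we obtain $\E_{\Omega_k}(\phi w_k)\to\int\phi^2d\nu$. Hence $\en^{\Omega_k}_{w_k}$ has bounded mass on $B_R\times B_R$ for $R<8$. Let $\en_k$ be its restriction to $B_7\times B_7$. Again by \eqref{lot}, $\en_k$ concentrates on the diagonal, and $\en^{\Omega_k}_{\phi w_k}-\phi(x)^2\en_k\to0$ in total variation when $\phi\in C_c^\infty(B_6)$. Thus, in $B_6$, the first marginal of $\en_k$ converges to $\nu$. That of $\frac1{2s}((n+2s)\omega\otimes\omega-I)\en_k$ converges to $M\nu$, where $M$ is a bounded symmetric matrix field with $\tr M=1$, and
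\begin{equation}\label{Mlim}
\int\phi^2\,Me\cdot e\,d\nu=\lim_k\M^{\Omega_k}_e(\phi w_k),\qquad\phi\in C_c^\infty(B_6).
\end{equation}

Let $X\in C_c^\infty(B_6;\R^n)$ be tangent to $\partial H$. We apply Lemma \ref{lem:stat} to $v_k$ and $X_k=(\Phi_k)_*X$, and divide by $\Theta_k$. For $y\notin B_7$ we have $J_{X_k}K=\dv_x(X_k(x)K(x-y))$, whose integral in $x$ over $\Omega_k$, or over $\R^n$, is zero. So the term containing $w_k(y)^2$ drops out, and by \eqref{lot} the complement of $B_7\times B_7$ contributes $o(1)$. In the limit,
\[
\int\Big(\dv X-\frac12(I+2sM):DX\Big)d\nu=\frac1q\int\dv X\,d\nu,
\]
that is,
\begin{equation}\label{divT}
\int T:DX\,d\nu=0,\qquad T:=I-\kappa M.
\end{equation}

\smallskip
\emph{Step 3: $\nu\ll\mathcal H^{n-m+1}$ in $B_6$.} By \eqref{Mint} and \eqref{Mlim}, $M\ge0$ holds $\nu$-a.e.\ in $H$. There $\dim\ker T\le\kappa<m$, so $\operatorname{rank}T\ge n-m+1$. If $H=\R^n$, Proposition \ref{prop:dim} gives the claim.

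Let now $H$ be a half-space. Taking $X=\phi\,\varepsilon\arctan(\frac{x_n+h}\varepsilon)\,e_n$ in \eqref{divT} and letting $\varepsilon\to0$, we find that
\begin{equation}\label{Mnn}
\kappa M_{nn}=1\qquad\nu\text{-a.e. on }\partial H.
\end{equation}
For $\phi\in C_c^\infty(B_6)$ put $\bar w=w_k\circ\Phi_k$, $\bar\phi=\phi\circ\Phi_k$ and $z_k=\bar\phi\bar w$. We check that $z_k$ almost satisfies the Neumann condition of $H$. For $x\notin\overline H$,
\begin{align*}
A_H(z_k-E_Hz_k)(x)={}&\bar\phi(x)\int_{H\cap B_7}(\bar w(x)-\bar w(y))K(x-y)\,dy\\
&+\int_{H\cap B_7}(\bar\phi(x)-\bar\phi(y))\bar w(y)K(x-y)\,dy+O(|z_k(x)|).
\end{align*}
The kernel $K(\Phi_k(x)-\Phi_k(y))\det D\Phi_k(y)$ equals $(1+o(1))K(x-y)$ uniformly on $B_7\times B_7$. With this kernel in place of $K$, the first integral is $O(\bar w(x)+\tau_k)$ on $B_6$, by the Neumann condition for $w_k$. We apply the Cauchy--Schwarz inequality for the probability measure $A_H(x)^{-1}K(x-y)\,dy$ on $H$, and recall that $A_H\ge c$ on $B_6\setminus\overline H$. This gives
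\[
\E_H(z_k-E_Hz_k)=\int_{H^c}A_H|z_k-E_Hz_k|^2\le o(1)\,\en^H_{\bar w}(B_7\times B_7)+C\|\bar w\|^2_{L^2(B_7)}+C\tau_k^2\to0.
\]
By a change of variables and \eqref{lot}, also $\M_e^H(z_k)-\M_e^{\Omega_k}(\phi w_k)\to0$ for every $e$. Proposition \ref{prop:half} and \eqref{Mlim} now show that, $\nu$-a.e., the trace of $M$ on any subspace $S\subset e_n^\perp$ satisfies
\begin{equation}\label{trS}
\tr_SM\ge0\quad\text{if }s\ge s_0,\qquad\tr_SM\ge-\tfrac12\quad\text{if }s<s_0.
\end{equation}

Let $T'$ be the tangential block of $T$. Suppose that $\ker T'$ contains a subspace of dimension $m-1$, at a point where \eqref{Mnn} and \eqref{trS} hold, and let $S$ be the orthogonal complement of this subspace in $e_n^\perp$. Then
\[
\kappa=\kappa\tr M=m+\kappa\tr_SM.
\]
In case (a), where $S=\{0\}$, and in case (b), this contradicts $\kappa<m$. In case (c) it contradicts $\kappa<2m/3$. Hence $\operatorname{rank}T'\ge n-m+1$ holds $\nu$-a.e.\ on $\partial H$; for $m=1$ this means that $\nu(B_6\cap\partial H)=0$. By \eqref{divT}, the sum of $T\nu$ and of its reflection across $\partial H$ is divergence-free, and its density on $\partial H$ is $2\operatorname{diag}(T',0)$. The claim follows from Proposition \ref{prop:dim}.

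\smallskip
\emph{Step 4: conclusion.} The upper $(n-m+1)$-density of $\sigma$ is finite $\mathcal H^{n-m+1}$-a.e., hence $\nu$-a.e.\ in $B_6$. The lower $n$-density of $\nu$ is positive $\nu$-a.e. So there is $y\in\overline B_1\cap\overline H$ with
\[
\sigma(B_\rho(y))\le C\rho^{n-m+1},\qquad\nu(B_\rho(y))\ge c\rho^n\qquad\text{for all }\rho\le1.
\]
Take $y_k\in\Omega_k$ with $y_k\to y$, and let $a_k'$, $\Theta_k'$ be the values of $a$, $\Theta$ at $(x_k+r_ky_k,\rho r_k)$. This pair belongs to $\F_k$ when $\rho$ is small. We have
\[
\limsup_k\frac{a_k'}{a_k}\le C\rho^\alpha\Big(1+\int\frac{d\sigma(z)}{(\rho+|y-z|)^{n-2s}}\Big)\le C\rho^\beta,\qquad\liminf_k\frac{\Theta_k'}{\Theta_k}\ge c\rho^\kappa.
\]
Let $C_0$ and $\varepsilon_1$ be as in Lemma \ref{lem:eps}. Since $N\beta>\kappa$, we can fix $\rho$ so that, for large $k$,
\[
a_k'\le\min\{a_k,\varepsilon_1\}\qquad\text{and}\qquad\Theta_k'/(a_k')^N>C_0^N\Psi_k.
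\]
By maximality the new pair is not active, so $(a_k')^{\gamma-N}>C_0^N\Psi_k$. On the other hand, every active pair satisfies $a^{\gamma-N}\le\Psi_k$, and therefore $a>C_0a_k'$. Thus Lemma \ref{lem:eps} applies to the new pair with $L=1$, and it yields $\Theta_k'\le C(a_k')^q\le Ca_k^2$. By \eqref{dominant} this is $o(\Theta_k)$, a contradiction.
\end{proof}

Under \eqref{range}, we use Lemma \ref{lem:eps} when $a(x,r)$ is small and \eqref{key} otherwise, and obtain the reverse H\"older inequality
\begin{equation}\label{RH}
\fint_{B_r(x)}u^q\le CU(x,r)^q\le C\inf_{B_r(x)}u^q\qquad\text{for }(x,r)\in\F^\circ.
\end{equation}

\subsection{Large exponents when $s<1/2$}

\begin{proposition}\label{prop:large}
Let $s<1/2$. There is $q_1=q_1(n,s)\ge2^*_1$ such that \eqref{key} holds on $\F$ for every $q>q_1$.
\end{proposition}

\begin{proof}
Since $q>2^*_1$, we may use \eqref{RH}. Let $\epsilon=(1-2s)/4$. We will prove that
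\begin{equation}\label{slow}
U(x,r)\le C(R/r)^\epsilon U(x,R)\qquad\text{for }x\in\partial\Omega,\quad0<r\le R\le1.
\end{equation}
Assume this, and consider a Whitney ball of radius $r$ meeting $B_R(x)$. By \eqref{RH}, Lemma \ref{lem:U}(iii) and \eqref{slow}, the integral of $u^q$ over it is at most $Cr^{n-2s}(R/r)^{2\epsilon}U(x,R)^2$. As $2s+2\epsilon<1$, these bounds can be summed, and we get $\Theta(x,R)\le Ca(x,R)^2\le Ca(x,R)^\gamma$. Together with the interior estimate and a covering argument, this proves the proposition.

\smallskip
\emph{Step 1: a solution in the half-space.} If \eqref{slow} fails, there are solutions with $r_k^\epsilon U(x_k,r_k)\ge kR_k^\epsilon U(x_k,R_k)$. Let $(y_k,\rho_k)$ maximize
\[
r^\epsilon U(x,r)(1+|x-x_k|/R_k)^{-n}\qquad\text{on }\partial\Omega\times(0,R_k].
\]
This quantity is at most $r^\epsilon(R_k/r)^nU(x_k,R_k)$, so $\rho_k/R_k\to0$. Put $v_k(x)=\rho_k^\alpha u_k(y_k+\rho_kx)$ and $a_k=a(y_k,\rho_k)\le C$, and let $U_k$ be the corresponding rescaling of $U$. The rescaled domains $\Omega_k$ converge, after a rotation, to $H=\{x_n>0\}$. By maximality, there are $L_k\to\infty$ such that
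\begin{equation}\label{Uk}
U_k(x,r)\le2a_kr^{-\epsilon}\qquad\text{for }x\in\partial\Omega_k,\quad|x|,r\le L_k.
\end{equation}

For fixed $L\ge1$ we have $a_k\le CL^{-\epsilon}a_k+\int_{\Omega_k\cap B_L}v_k^p$. On a Whitney ball of radius $r$, the average of $v_k^p$ is at most $Ca_kr^{-\epsilon}\min\{(a_kr^{-\epsilon})^{p-1},r^{-2s}\}$. If $a_k\to0$, the integral is $o(a_k)$ by dominated convergence, which is absurd for large $L$. So $a_k\ge c$. Consequently, on each compact subset of $H$ and for large $k$, $v_k$ is bounded below and $f_k:=(-\Delta)^sv_k=v_k^p-\mu_kv_k$ is positive, since $\mu_k\to0$.

By Lemma \ref{lem:U}(i), the $v_k$ are locally equi-integrable in $\R^n$ and $\fint_{B_R}v_k\le C$ for $R\ge1$. By \eqref{RH} and Gehring's lemma, $v_k^q$ is locally equi-integrable in $H$. Since $f_k$ is bounded in $L^1_{\rm loc}(H)$, a subsequence of $v_k$ converges a.e.\ in $H$, and then, by the Neumann condition, also in $H^c$. Hence $v_k\to v$ in $L^q_{\rm loc}(H)$ and in $L^1(\R^n,(1+|x|)^{-n-2s}dx)$. The limit satisfies
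\[
(-\Delta)^sv=f:=v^p>0\quad\text{in }H,\qquad v=E_Hv,\qquad\fint_{B_{x_n/40}(x)}v^q\le C\min\{x_n^{-\kappa},x_n^{-\epsilon q}\}.
\]

Set
\[
\beta=\epsilon/2,\qquad N=\beta(q-1)-s,\qquad\zeta(x)=(1+|x|^2)^{-\frac{2n-1}4},\qquad\varpi=\zeta x_n^N.
\]
For $q$ large in terms of $s$ we have $1\le N<\epsilon q-1$, and so $Y:=\int_H\varpi v^q\in(0,\infty)$. From now on, \emph{constants depend only on $n$ and $s$}. We show that, for large $q$,
\begin{equation}\label{twosided}
cq^{-2s}Y\le\mathcal I:=\int_H\varpi(x)f(x)\int_{B_{x_n/q}(x)}G_0(x-y)f(y)\,dy\,dx\le Cq^{-1}Y.
\end{equation}
Since $2s<1$, this is impossible for $q>q_1(n,s)$.

\smallskip
\emph{Step 2: the lower bound.} We average the Green--Poisson formula of the balls $B_t(x)$ over $t\in[\frac{x_n}{2q},\frac{x_n}q]$. This gives $v=\Pi v+\mathsf Gf$ a.e.\ in $H$, where $\Pi g(x)=\int_{\R^n}P(x,z)E_Hg(z)\,dz$ and
\begin{gather*}
0\le\mathsf G(x,y)\le G_0(x-y)\mathbf 1_{|x-y|<x_n/q},\qquad\int\mathsf G(x,y)\,dy\ge c(x_n/q)^{2s},\\
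0\le P(x,z)\le\frac{C(x_n/q)^{2s}}{(x_n/q+|x-z|)^{n+2s}}\le\frac{Cq^n|x_n|^{2s}}{(|x-z|+|z_n|)^{n+2s}}.
\end{gather*}
The kernel of $E_H$ satisfies the last bound without the factor $q^n$. Splitting the integral at $|x-z|=(1+|z|)/2$, one checks that
\[
\int_{\R^n}\frac{\zeta(x)|x_n|^s\,dx}{(|x-z|+|z_n|)^{n+2s}}\le\int_{\R^n}\frac{\zeta(x)\,dx}{(|x-z|+|z_n|)^{n+s}}\le C\zeta(z)|z_n|^{-s}.
\]
Therefore
\begin{equation}\label{schur}
\int_H\zeta x_n^{-s}\,\Pi g\le Cq^n\int_H\zeta x_n^{-s}g\qquad\text{for }g\ge0.
\end{equation}

Let $\varphi=x_n^{-\beta}$, and let $\mathsf k$ be the kernel \eqref{kernel} of the half-line, which is symmetric and homogeneous of degree $-1-2s$. Then $(-\Delta)^sE_H\varphi=c_\beta x_n^{-\beta-2s}$ in $H$, where
\[
c_\beta=\int_0^\infty(1-y^{-\beta})\mathsf k(1,y)\,dy=\int_0^1(y^{-\beta}-1)(y^{\beta+2s-1}-1)\mathsf k(1,y)\,dy>0.
\]
Hence $\Pi\varphi\le(1-cq^{-2s})\varphi$. By H\"older's inequality, $(\Pi v)^q\le(\Pi\varphi)^{q-1}\Pi(v^q\varphi^{1-q})$. Since $\varpi\varphi^{q-1}=\zeta x_n^{-s}$, estimate \eqref{schur} gives
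\[
\int_H\varpi(\Pi v)^q\le Cq^n(1-cq^{-2s})^{q-1}Y.
\]
As $q^{-1}\log q=o(q^{-2s})$, another use of H\"older's inequality yields $\int_H\varpi f\,\Pi v\le(1-c'q^{-2s})Y$ for large $q$. Thus $\mathcal I\ge\int_H\varpi f(v-\Pi v)\ge c'q^{-2s}Y$.

\smallskip
\emph{Step 3: the upper bound.} Let $\mathcal D=\{(x,y):2|x-y|<\min\{x_n,y_n\}\}$, with sections $\mathcal D_x$. We use the Green--Poisson formula in $B_{3x_n/4}(x)$, together with the estimate $|\nabla g(x)|\le Cg(x)/r$ for functions $g\ge0$ which are $s$-harmonic in $B_r(x)$. On compact subsets of $H$ and for large $k$, they give
\[
x_n\Big|\nabla v_k(x)-\mathrm{PV}\!\int_{\mathcal D_x}\nabla G_0(x-y)f_k(y)\,dy\Big|+\int_{\mathcal D_x}G_0(x-y)f_k(y)\,dy\le Cv_k(x).
\]
Let $0\le\eta\in C_c^\infty(H)$, $X=\eta x_n^{N+1}e_n$ and $\eta^\sharp(x)=\eta(x)+x_n\sup_{B_{x_n/2}(x)}|\nabla\eta|$. We insert the last estimate in $\int f_kX\cdot\nabla v_k=-\frac1q\int v_k^q\dv X+o(1)$ and symmetrize. Since $N+1\le q$,
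\[
\iint_{\mathcal D}\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}\,G_0(x-y)f_k(x)f_k(y)\le C\int\eta^\sharp x_n^Nv_k^q+o(1).
\]
The numerator is at least
\[
\min\{\eta(x),\eta(y)\}(x_n^{N+1}-y_n^{N+1})(x_n-y_n)-|\eta(x)-\eta(y)|\max\{x_n,y_n\}^{N+1}|x-y|,
\]
and the negative term contributes at most $C\int\eta^\sharp x_n^Nv_k^q$. We let $k\to\infty$, and then $\eta\uparrow\zeta$ with $\eta^\sharp\le C\zeta$. By Fatou's lemma,
\[
\iint_{\mathcal D}\zeta(x)\frac{(x_n^{N+1}-y_n^{N+1})(x_n-y_n)}{|x-y|^2}\,G_0(x-y)f(x)f(y)\le CY.
\]
Cover $H$ by balls with centres $x^i$ and radii $x_n^i/q$, such that the tripled balls $B^i$ have bounded overlap. Since $N\le q$, the weight $\varpi$ is comparable to $\varpi(x^i)$ on $B^i$. So
\[
N\sum_i\varpi(x^i)\iint_{B^i\times B^i}\omega_n^2\,G_0(x-y)f(x)f(y)\le CY.
\]
The kernel $(n-2s)\omega_n^2G_0=G_0-\partial_n(z_nG_0)$ has symbol
\[
(1-2s\,\xi_n^2/|\xi|^2)|\xi|^{-2s}\ge(1-2s)|\xi|^{-2s}.
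\]
Applying this to $f\mathbf 1_{B^i}$, we may remove the factor $\omega_n^2$ at the cost of a constant. Hence $N\mathcal I\le CY$, which completes the proof of \eqref{twosided}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Linfty}]
By Propositions \ref{prop:key} and \ref{prop:large}, estimate \eqref{key} holds on $\F$. For small $\mu$, Lemma \ref{lem:U}(iii) allows us to apply Lemma \ref{lem:eps} with $r=1$ at every point. So solutions of \eqref{Pmu} satisfy $u\le C\mu^{1/(p-1)}$, which is the bound $u\le K_\infty$ for \eqref{P}.

The rest is as in \cite{NT,CC}. Let $u$ solve \eqref{P}, let $\bar u$ be its mean over $\Omega$, and let $\lambda_2>0$ be the first non-zero Neumann eigenvalue. Testing with $u-\bar u$ gives
\[
(d\lambda_2+1)\int_\Omega(u-\bar u)^2\le\int_\Omega(u^p-\bar u^p)(u-\bar u)\le pK_\infty^{p-1}\int_\Omega(u-\bar u)^2.
\]
Thus $u$ is constant when $d$ is large.
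\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $s\ge1/2$, then $n\ge2$ and $2^*_1=\infty$, and we apply Theorem \ref{thm:Linfty} with $m=2$. Condition (b) gives $q_0=\frac2{1-s}$ for $s\ge s_0$, and condition (c) gives $q_0=\frac4{2-3s}$ for $\frac12\le s<s_0$. If $s<1/2$, we take $m=1$ and use (d).
\end{proof}

\section{Existence of infinitely many solutions in the ball}\label{S:ex}

Let $j=n-1>2s$ and $p_0=2^*_j-1$. We work with functions of $(z,t)\in\R^j\times(\R/2\pi\mathbb Z)$. Let $L_\beta$ be the space of those which are even in $t,z_2,\dots,z_j$ and for which $(1+|z|)^\beta v\in L^\infty$. Convolution with $G_0$ in $\R^n$ defines a compact operator $\G:L_b\to L_{j-2s}$ for every $b>j$.

\subsection{A periodic profile}

\begin{lemma}\label{lem:V}
For every $p<p_0$ close to $p_0$ there is a smooth solution of $V=\G V^p$, even in each variable and comparable to $(1+|z|)^{2s-j}$, such that the kernel of $I-\G pV^{p-1}$ in $L_{j-2s}$ is spanned by $\partial_{z_1}V$.
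\end{lemma}

\begin{proof}
Let $W=c(1+|z|^2)^{s-j/2}$ solve $(-\Delta)^sW=W^{p_0}$ in $\R^j$, and let $W_\lambda=\lambda^{s-j/2}W(\cdot/\lambda)$. On the mode $\cos\ell t$, the linearization at $W_\lambda$ is conjugate to $I-S_{\lambda\ell}$, where
\[
S_\theta=p_0W^{\frac{p_0-1}2}(\theta^2-\Delta)^{-s}W^{\frac{p_0-1}2}
\]
is compact on $L^2(\R^j)$. The largest eigenvalue of $S_0$ is $p_0$, and it is simple. The next one is $1$, and its eigenspace is generated by dilations and translations \cite{DDS}. The operators $S_\theta$ are norm continuous and strictly decreasing in $\theta$, and they tend to $0$. So for $\theta>0$ only the largest eigenvalue $e(\theta)$, which is simple and has a radial eigenfunction, can equal $1$. This happens at exactly one $\theta=\lambda_*$, and $e'(\lambda_*)<0$. The kernel of the linearization at $W_{\lambda_*}$ in $L_{j-2s}$ is therefore spanned by $\partial_\lambda W_\lambda$, $\partial_{z_1}W_\lambda$ and a function $Z_*(|z|)\cos t$.

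The map $(v,p)\mapsto v-\G v^p$ is analytic near $(W_{\lambda_*},p_0)$ in $L_{j-2s}\times\R$. We restrict it to functions which are also even in $z_1$, and perform the Lyapunov--Schmidt reduction around $W_\lambda+\tau Z_*\cos t$. This leaves two analytic equations $F_0=F_1=0$ in $(\lambda,\tau,p)$. By the symmetry $t\mapsto t+\pi$, we have $F_1=\tau f_1$. Moreover $F_0(\lambda,0,p_0)\equiv0$. At $(\lambda_*,0,p_0)$ we have $f_1=0$, and $\partial_\lambda f_1\ne0$ because $e'(\lambda_*)\ne0$. At the same point $\partial_pF_0$ is a non-zero multiple of
\[
\int_{\R^j}W_\lambda^{p_0}\,\partial_\lambda W_\lambda\log W_\lambda=-\frac{j-2s}{2\lambda(p_0+1)}\int_{\R^j}W^{p_0+1}\ne0.
\]
The implicit function theorem gives an analytic curve $(\lambda(\tau),\tau,p(\tau))$ of zeros of $(F_0,f_1)$.

For $\tau\ne0$ the corresponding solution $V$ depends on $t$. The integral equation gives $|\nabla_zV|\le C(1+|z|)^{2s-j-1}$, and the Pohozaev identity for dilations in $z$ reads
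\[
\Big(\frac j{p+1}-\frac{j-2s}2\Big)\int V^{p+1}=s\sum_\ell\int\ell^2(\ell^2+|\xi|^2)^{s-1}|\hat V(\xi,\ell)|^2d\xi>0.
\]
Hence $p(\tau)<p_0$. By analyticity $p'(\tau)\ne0$ for small $\tau>0$, and $p(\tau)$ covers a left neighbourhood of $p_0$. The kernel of $d(F_0,f_1)$ is the tangent to the curve. Thus the Jacobian with respect to $(\lambda,\tau)$ is invertible, and the linearization at $V$ is injective on functions even in $z_1$. On functions odd in $z_1$, its kernel contains $\partial_{z_1}V$ and has dimension at most one, by perturbation from $W_{\lambda_*}$.
\end{proof}

\subsection{Construction of the solutions}

Fix $\mu>0$ and let $g_\mu$ be the fundamental solution of $(-\Delta)^s+\mu$ in $\R^n$. We have $g_\mu\le G_0$ and $|x\cdot\nabla g_\mu|\le CG_0$, while $g_\mu/G_0\to1$ and $x\cdot\nabla g_\mu/G_0\to2s-n$ as $x\to0$. The regular part $R(x,y)=G_\mu(x,y)-g_\mu(x-y)$ is symmetric. Extend $G_\mu(\cdot,y)$ by $E_B$. Then $(-\Delta)^sR+\mu R=0$ in $B$, and $|R(x,y)|\le C(|x-y|^{2s-n}+1)$ for $x\in\R^n$, by \eqref{green} and the proof of Lemma \ref{lem:U}(i). Interior estimates give
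\begin{equation}\label{Rest}
|\nabla_x^iR(x,y)|\le C\delta(x)^{-i}(\delta(x)+|x-y|)^{2s-n},\qquad x,y\in B,\quad i=0,1,2.
\end{equation}
We will also use that, for every circle $\mathcal C$ and every $h\ge0$,
\begin{equation}\label{circle}
\int_{\mathcal C}(h+|x-y|)^{2s-n}\,d\mathcal H^1(y)\le C(h+\dist(x,\mathcal C))^{2s-j}.
\end{equation}
Let $\mathcal C_\varrho$ be the circle of radius $\varrho$ centred at $0$ in the $(x_1,x_2)$-plane. Let $\sigma_\varrho$ be its uniform probability measure, and put $\mathcal R(\varrho)=\iint R\,d\sigma_\varrho\,d\sigma_\varrho$.

\begin{lemma}\label{lem:Robin}
For large $k$ there is $h_k\in[\frac{\log k}k,C\frac{\log k}k]$ with $\mathcal R'(1-h_k)\ge ch_k^{2s-j-1}$.
\end{lemma}

\begin{proof}
Let $\varrho=1-h$ with $h$ small. By \eqref{Rest} and \eqref{circle}, $\mathcal R(\varrho)\le Ch^{2s-j}$. For $\sigma\in C_c^\infty(B)$ and $w=g_\mu*\sigma$, the variational characterization of $G_\mu$ gives
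\[
\int\sigma\,G_\mu\sigma\ge2\int\sigma w-\E_B(w)-\mu\int_Bw^2\ge\int\sigma w+\frac12\iint_{(B^c)^2}(w(x)-w(y))^2K(x-y).
\]
By approximation, $\mathcal R(\varrho)$ is at least the last term with $w=g_\mu*\sigma_\varrho$. Near the circle, this $w$ is comparable to $\dist(\cdot,\mathcal C_\varrho)^{2s-j}$. So $B^c$ contains two tubes of width $h$, within distance $Ch$ of $\mathcal C_\varrho$, on which the values of $w$ differ by at least $ch^{2s-j}$. It follows that $\mathcal R(\varrho)\ge ch^{2(2s-j)}h^{j-2s}=ch^{2s-j}$. The mean value theorem concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
Take $p$ and $V$ as in Lemma \ref{lem:V}, with $p$ so close to $p_0$ that $q>2^*_n$ and $(j-2s)p>j$. Fix $\beta<j-2s$ with $\beta p>j$ and $\beta q>2j-2s$. Let $k$ be a large integer, and let
\[
\tfrac12\le\varrho\le1-\tfrac{\log k}k,\qquad h=1-\varrho.
\]
All limits below are taken as $k\to\infty$, uniformly in $\varrho$. Note that $kh\to\infty$.

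\smallskip
\emph{Step 1: reduction to one equation.} We use the coordinates
\[
x=\varrho\Big(\big(1+\tfrac{z_1}k\big)\cos\tfrac tk,\ \big(1+\tfrac{z_1}k\big)\sin\tfrac tk,\ \tfrac{z_2}k,\dots,\tfrac{z_j}k\Big),\qquad z_1>-k.
\]
Let $u,f$ be functions on $B$ which are invariant under the rotation by $2\pi/k$. We write $u(x)=(k/\varrho)^\alpha v(z,t)$ and $f(x)=(k/\varrho)^{\alpha p}g(z,t)$. The relation $u=G_\mu f$ becomes $v=\G_{k,\varrho}g$, where $g$ is restricted to the image of $B$ and $v$ is extended by zero.

We claim that $\G_{k,\varrho}\to\G$ in the norm of operators from $L_{\beta p}$ to $L_\beta$. By \eqref{green} and \eqref{circle}, these operators are uniformly bounded with values in $L_{j-2s}$, so it suffices to consider bounded $z$. By the same estimates, the points at distance greater than $L/k$ from $x$ contribute $O(L^{2s-j})$. On the remaining set, $G_\mu/G_0\to1$ by \eqref{Rest}, and the rescaled coordinates are asymptotically Euclidean. This proves the claim.

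Let $Z=\chi(|z|)\partial_{z_1}V$, where $\chi\ge0$ is a smooth cut-off function with $\int Z\,\partial_{z_1}V>0$. By Lemma \ref{lem:V} and the Fredholm alternative,
\[
(\phi,b)\mapsto\phi-\G(pV^{p-1}\phi+bZ)
\]
is an isomorphism from $\{\phi\in L_\beta:\int Z\phi=0\}\times\R$ onto $L_\beta$. The map $v\mapsto|v|^p$ is $C^1$ from $L_\beta$ to $L_{\beta p}$. By the contraction principle, the equation
\[
v=\G_{k,\varrho}(|v|^p+bZ),\qquad v=V+\phi,\qquad\int Z\phi=0,
\]
has a unique solution $(\phi,b)$ in a fixed small closed ball, and $(\phi,b)\to0$. For fixed $k$, the number $b=b(\varrho)$ is continuous in $\varrho$, by uniqueness and the compactness of $G_\mu$. If $b(\varrho)=0$, then $u=G_\mu|u|^p$ is a positive solution of \eqref{Pmu} whose maximum is comparable to $k^\alpha$. It remains to show that $b$ changes sign.

\smallskip
\emph{Step 2: the sign of $b$.} Let $u$ and $f$ correspond to $v$ and $|v|^p+bZ$. Both are $C^1$ in $B$. Set
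\[
\mathsf E=k(\varrho/k)^{n-\kappa},\qquad\mathsf m=\int_Bf,
\]
so that $\mathsf m^2/\mathsf E$ is comparable to $k^{2s-j}$. Let $X=\psi(x)x$, where $\psi=1$ within distance $h/4$ of $\mathcal C_\varrho$, $\psi=0$ beyond distance $h/2$, and $|\nabla\psi|\le C/h$. We compute $\int fX\cdot\nabla u$ in two ways.

First we use the expression of $f$ and integrate by parts. Since $x\cdot\nabla=k\partial_{z_1}+z\cdot\nabla_z$,
\[
\frac1{\mathsf E}\int fX\cdot\nabla u=-\frac nq\int V^q+bk\Big(\int Z\,\partial_{z_1}V+o(1)\Big)+o(1)+O\Big(\frac{(kh)^{j-\beta q}}h\Big).
\]

Next we write $u=g_\mu*f+Rf$. Symmetrizing, and separating the pairs of points which both lie within distance $h/4$ of $\mathcal C_\varrho$ from the others, we find
\begin{align*}
\frac1{\mathsf E}\int fX\cdot\nabla(g_\mu*f)&=\frac1{2\mathsf E}\iint(X(x)-X(y))\cdot\nabla g_\mu(x-y)f(x)f(y)\\
&=-\frac{n-2s}2\int V^q+o(1)+O\Big(\frac{(kh)^{2s-\beta p}}h\Big).
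\end{align*}
To treat $Rf$, note that $|f|/\mathsf m$ is dominated by a rotation invariant density of bounded mass, of which only $o(1)$ lies farther than $\sqrt{h/k}$ from $\mathcal C_\varrho$. Moreover, $f$ has the same mass in each sector of angle $2\pi/k$. Up to this small part, $f/\mathsf m$ therefore differs from $\sigma_\varrho$ by a displacement of size $o(h)$. By \eqref{Rest}, \eqref{circle} and the symmetry of $R$, we get $Rf/\mathsf m-R\sigma_\varrho=o(h^{2s-j})$ in $\{\delta\ge h/4\}$, where both functions have second derivatives of size $O(h^{2s-j-2})$. By interpolation their gradients differ by $o(h^{2s-j-1})$ on the support of $X$, and so
\[
\int fX\cdot\nabla Rf=\mathsf m^2\Big(\frac\varrho2\mathcal R'(\varrho)+o(h^{2s-j-1})\Big).
\]

By the choice of $\beta$, both $O$-terms above are $o(k^{2s-j}h^{2s-j-1})$. Comparing the two computations, we arrive at
\begin{multline*}
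bk\Big(\int Z\,\partial_{z_1}V+o(1)\Big)\\
=\Big(\frac nq-\frac{n-2s}2\Big)\int V^q+o(1)+\frac{\mathsf m^2}{\mathsf E}\Big(\frac\varrho2\mathcal R'(\varrho)+o(h^{2s-j-1})\Big).
\end{multline*}
At $\varrho=1/2$ the last term tends to $0$, so $b<0$ because $q>2^*_n$. At $\varrho=1-h_k$, by Lemma \ref{lem:Robin}, the last term is at least $ck(\log k)^{2s-j-1}\to\infty$, so $b>0$. Hence $b$ has a zero for every large $k$, and the proof is complete.
\end{proof}

\end{document}
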